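\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\spn}[1]{\langle #1\rangle}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ima}{Im}

\begin{document}
\title[A criterion for interval decomposition]{A local criterion for the interval decomposition of persistence modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a persistence module to be a direct sum of
interval modules, for any totally ordered indexing set and any coefficient ring, and without
finiteness assumptions. Over the real line the condition is that each space in the module has
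a basis adapted to its images and kernels. We determine the indexing sets for which this alone
suffices, and deduce basis-free criteria for countable-dimensional and for q-tame modules.
\end{abstract}
\maketitle

\section{Introduction}
Let $R$ be a totally ordered set and $k$ a non-zero ring; the case of a field is the main one.
A \emph{persistence module} $V$ is a functor from $R$ to left $k$-modules. We write $V_t$ for its
value at $t\in R$ and $\rho_{ts}:V_s\to V_t$ for the map attached to $s\le t$.
An \emph{interval} is a non-empty convex subset $I\subseteq R$, and the \emph{interval module}
$k_I$ has value $k$ on $I$, with identity maps, and value $0$ elsewhere.
An interval $I$ is \emph{left separable} if it has a countable subset $S$ which is coinitial,
that is, each element of $I$ is greater than or equal to one in $S$.
This is so for every interval in $\R$, or in any subset of $\R$.

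Each $V_t$ carries two chains of submodules: the images $\Ima\rho_{ts}$ for $s\le t$, and
the kernels $\Ker\rho_{rt}$ for $r\ge t$. We call a basis of $V_t$ \emph{adapted} if
each of these submodules is spanned by a subset of it. A decomposition into interval modules
provides an adapted basis for every $t$. Our first result is a converse, in which
the bases at different points are not required to be related in any way.

\begin{thm}
\label{t:local}
Suppose that every interval in $R$ is left separable. Then a persistence module $V$ is a
direct sum of interval modules if and only if every $V_t$ has an adapted basis.
\end{thm}

Earlier decomposition theorems rest on finiteness or chain conditions. Over a field,
Crawley-Boevey \cite{CB} decomposed the pointwise finite-dimensional modules, and more
generally those with the descending chain condition on images and kernels, when $R$ has a countable
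dense subset. For pointwise finite-dimensional modules no hypothesis on $R$ is needed, as shown
by Botnan and Crawley-Boevey \cite{BCB}; a proof had been sketched in \cite[\S 3.6]{GR}.
Chazal, Crawley-Boevey and de Silva \cite[Theorem 3.2]{CCS} weakened the condition on kernels,
for $R$ as in Theorem~\ref{t:local}. Luo and Henselman-Petrusek \cite{LH} treated modules
which are pointwise free of finite rank over a principal ideal domain.
Adapted bases are used, in finite rank, both in \cite{LH} and by Gan and Upegui Keagy \cite{GU}.

For general $R$ there is one more obstruction. A \emph{cut} $c$ is a partition of $R$ into
an initial segment $c^-$ and a final segment $c^+$, either of which may be empty. We call it \emph{long} if
$c^+$ is non-empty and not left separable, so that every countable subset of $c^+$ has a lower
bound in $c^+$. The hypothesis of Theorem~\ref{t:local} says that $R$ has no long cuts.
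For a long cut $c$ put
\[
V_c=\varprojlim_{t\in c^+}V_t ,
\]
with its natural maps $\rho_{cs}:V_s\to V_c$ for $s\in c^-$ and $\rho_{tc}:V_c\to V_t$ for $t\in c^+$.
We say that $V$ \emph{splits at $c$} if
\begin{itemize}
\item[(S1)] $\Ima\rho_{tc}=\bigcap_{s\in c^+,\,s\le t}\Ima\rho_{ts}$ for all $t\in c^+$, and
\item[(S2)] $V_c$ has a basis such that each $\Ima\rho_{cs}$ and each $\Ker\rho_{tc}$ is
spanned by a subset of it.
\end{itemize}

\begin{thm}
\label{t:general}
For any totally ordered set $R$, a persistence module $V$ is a direct sum of interval modules if and
only if every $V_t$ has an adapted basis and $V$ splits at every long cut.
\end{thm}

The second condition cannot be omitted: over any field, the conclusion of Theorem~\ref{t:local}
fails for \emph{every} $R$ which has a long cut, even when all $V_t$ have countable dimension
(Example~\ref{e:ladder}).

These theorems reduce the existence of a barcode to linear algebra in one space at a time.
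In countable (by which we mean at most countable) dimension the resulting problem can be
solved completely. This covers, for instance, the persistent homology of any real filtration of a
countable simplicial complex.

\begin{thm}
\label{t:countable}
Suppose that $k$ is a field, that every interval in $R$ is left separable, and that every $V_t$
has countable dimension. Then $V$ is a direct sum of interval modules if and only if
the following hold for all $t\in R$.
\begin{itemize}
\item[(F1)] For each $v\in V_t$, there are only finitely many distinct sets among the
\[
S_r(v)=\{s\le t: v\in\Ima\rho_{ts}+\Ker\rho_{rt}\}\qquad(r\ge t).
\]
\item[(F2)] For all non-empty $S\subseteq\{s:s\le t\}$ and $T\subseteq\{r:r\ge t\}$,
\[
\bigcap_{s\in S,\ r\in T}(\Ima\rho_{ts}+\Ker\rho_{rt})
=\bigcap_{s\in S}\Ima\rho_{ts}+\bigcap_{r\in T}\Ker\rho_{rt}.
\]
\end{itemize}
\end{thm}

Condition (F1) says that the birth time of $\rho_{rt}(v)$ changes only finitely often as $r$ increases.

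A module over a field is \emph{q-tame} if $\rho_{ts}$ has finite rank whenever $s<t$.
Such modules need not decompose into intervals. They are known to do so if they are radical
\cite[\S 3.2]{CCS} or lower semi-continuous \cite{S}. We find exactly when they do.

\begin{thm}
\label{t:qtame}
Let $k$ be a field and $V$ a q-tame module indexed by $\R$. Put
$A_t=\bigcup_{s<t}\Ima\rho_{ts}$ and $K_t=\bigcap_{r>t}\Ker\rho_{rt}$.
Then $V$ is a direct sum of interval modules if and only if, for all $t$, the space $V_t/K_t$ has
countable dimension and
\[
\bigcap_{r>t}(A_t+\Ker\rho_{rt})=A_t+K_t .
\]
\end{thm}

Finally, we free the theorems of \cite{CB} and \cite{CCS} from their hypotheses on $R$.
As in \cite{CCS}, the module $V$ has the \emph{descending chain condition on images} if the chain
of images in each $V_t$ has no infinite strictly decreasing sequence. It has the
\emph{descending chain condition on sufficient bounded kernels} if each $v\in V_t$ lies in some
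$\Ima\rho_{ts}$ for which the submodules $\Ima\rho_{ts}\cap\Ker\rho_{rt}$, $r\ge t$, include no such sequence.

\begin{thm}
\label{t:dcc}
Let $k$ be a field and $R$ any totally ordered set. If $V$ has the descending chain condition
on images and on sufficient bounded kernels, then it is a direct sum of interval modules.
\end{thm}

The same argument gives a basis-free criterion for modules of arbitrary dimension
indexed by $\Z$ (Corollary~\ref{c:kulikov}), and extends the decomposition theorem of \cite{LH} to all commutative
rings whose finitely generated projective modules are free (Corollary~\ref{c:ring}).

We use the spaces $V^\pm_{It}$ from the functorial filtration method of \cite{CB}.
Under the chain conditions there, any choice of complements yields a decomposition.
In general an arbitrary choice yields only a submodule, and the difficulty is to make choices which
exhaust $V$ at all points simultaneously. We do this directly for countably generated modules, and
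reduce to that case by a transfinite filtration, in the spirit of Kaplansky \cite{K}.

\section{Lifespans}
Until further notice $k$ is any non-zero ring, and $\spn{X}$ denotes the span of $X$.
The \emph{lifespan} of a non-zero element $x\in V_t$ is the interval
\[
I(x)=\{s\le t: x\in\Ima\rho_{ts}\}\cup\{r\ge t:\rho_{rt}(x)\ne0\}.
\]
If $B$ is an adapted basis of $V_t$, then
\[
\Ima\rho_{ts}=\spn{b\in B:s\in I(b)},\qquad
\Ker\rho_{rt}=\spn{b\in B:r\notin I(b)}.
\]
We shall often use that arbitrary sums and intersections of submodules spanned by subsets
of a basis are spanned by the unions and intersections of those subsets.

For an interval $I$ we write $s<I$ or $r>I$ if the inequality holds for every element of $I$.
For $t\in I$ put
\begin{align*}
V^+_{It}&=\bigcap_{s\in I,\ s\le t}\Ima\rho_{ts}\ \cap\ \bigcap_{r>I}\Ker\rho_{rt},\\
N_{It}&=\sum_{s<I}\Ima\rho_{ts}\ +\sum_{r\in I,\ r\ge t}\Ker\rho_{rt},
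\end{align*}
and $V^-_{It}=V^+_{It}\cap N_{It}$. Any element of $V^+_{It}\setminus N_{It}$ has lifespan $I$.
A morphism $k_I\to V$ is the same thing as a family of elements $x_t\in V^+_{It}$, $t\in I$,
with $\rho_{ts}(x_s)=x_t$ for $s\le t$. We call $x_t$ its \emph{value} at $t$.

\begin{lem}
\label{l:transport}
Let $s\le t$ be elements of an interval $I$.

(a) $\rho_{ts}^{-1}(N_{It})=N_{Is}$.

(b) If $V_s$ has an adapted basis, then $\rho_{ts}(V^+_{Is})=V^+_{It}$.

(c) If $V$ has an adapted basis at every point and $I$ is left separable, then each element
of $V^+_{It}$ is the value at $t$ of a morphism $k_I\to V$.
\end{lem}

\begin{proof}
The definitions give $\rho_{ts}(N_{Is})\subseteq N_{It}$ and $\rho_{ts}(V^+_{Is})\subseteq V^+_{It}$.

(a) If $\rho_{ts}(x)\in N_{It}$, there are $y\in\sum_{p<I}\Ima\rho_{sp}$ and $r\ge t$ in $I$
with $\rho_{ts}(x-y)\in\Ker\rho_{rt}$. Then $x\in y+\Ker\rho_{rs}\subseteq N_{Is}$.

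(b) Write $x\in V^+_{It}$ as $\rho_{ts}(y)$, where $y$ involves no basis element lying in $\Ker\rho_{ts}$.
For $p\le s$ in $I$ we have $y\in\Ima\rho_{sp}+\Ker\rho_{ts}$, so every basis element involved in
$y$ lies in $\Ima\rho_{sp}$. Also $\rho_{rs}(y)=\rho_{rt}(x)=0$ for $r>I$. Thus $y\in V^+_{Is}$.

(c) Use (b) to lift the element successively along a coinitial sequence $t=t_0\ge t_1\ge\cdots$ in $I$.
\end{proof}

Fix $t$. We partially order the intervals containing $t$ by setting $J\preceq I$ if $J$ contains
all $s\in I$ with $s\le t$, and $I$ contains all $r\in J$ with $r\ge t$.
Thus a non-zero $x\in V_t$ belongs to $V^+_{It}$ exactly when $I(x)\preceq I$. Moreover
\begin{equation}
\label{e:order}
V^+_{Jt}\subseteq N_{It}\quad\text{unless } I\preceq J,
\end{equation}
for if $I\not\preceq J$ then either $J$ contains some $s<I$, or $I$ contains some $r>J$.

We say that a family of non-zero elements of $V_t$ is \emph{strongly independent} if, for every $I$,
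its members with lifespan $I$ are linearly independent modulo $N_{It}$.

\begin{lem}
\label{l:indep}
(a) Let $(x_j)$ be strongly independent in $V_t$. If $\sum\lambda_jx_j$ lies in
$\Ima\rho_{ts}$, or in $\Ker\rho_{rt}$, then so does every $x_j$ with $\lambda_j\ne0$.
In particular, taking $r=t$, the family is linearly independent.

(b) A subset of $V_t$ is an adapted basis if and only if it is strongly independent and spans $V_t$.
In this case its members with lifespan $I$ give a basis of $V^+_{It}/V^-_{It}$.
\end{lem}

\begin{proof}
(a) Let $M$ be the image or kernel in question, and suppose that some $x_j$ with $\lambda_j\neq0$ is not in $M$.
Among the lifespans of these $x_j$ choose a maximal one, $I$.
We have $s<I$ in the first case and $r\in I$ in the second. Hence $M\subseteq N_{It}$, and no element
whose lifespan is $\succeq I$ lies in $M$. By maximality and \eqref{e:order}, all terms of the sum with
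$I(x_j)\ne I$ lie in $N_{It}$. Therefore the sum of the terms with $I(x_j)=I$ does too, contrary to strong independence.

(b) A strongly independent spanning set is an adapted basis by (a).
If $B$ is an adapted basis, then $V^+_{It}$ and $N_{It}$ are spanned by subsets of $B$, and the
members of $B$ in the first but not the second are precisely those with lifespan $I$.
This gives the other assertions.
\end{proof}

\section{Countable generation}
We call $V$ \emph{admissible} if every $V_t$ has an adapted basis whose members have
left separable lifespans. By Lemma~\ref{l:indep}(b), all adapted bases then have this property.

\begin{lem}
\label{l:countgen}
A countably generated admissible module is a direct sum of interval modules.
\end{lem}

\begin{proof}
Choose a finite or infinite sequence of distinct points $s_1,s_2,\dots$ such that the $V_{s_n}$ generate $V$,
and an adapted basis $B_n$ of each $V_{s_n}$. Call $b\in B_n$ \emph{new} if $I(b)$ contains
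none of $s_1,\dots,s_{n-1}$. For each new $b\in B_n$, Lemma~\ref{l:transport}(c) gives a morphism
$k_{I(b)}\to V$ with value $b$ at $s_n$. Together these define
\[
f:W=\bigoplus_{b\text{ new}}k_{I(b)}\longrightarrow V .
\]
The new elements with a given lifespan $I$ all belong to the same $B_n$, so they are
linearly independent modulo $N_{Is_n}$. By Lemma~\ref{l:transport}(a), the values of the corresponding morphisms at
any $t\in I$ are linearly independent modulo $N_{It}$. Thus each $f_t$ takes the standard basis of $W_t$ to a
strongly independent family. By Lemma~\ref{l:indep}(a), $f$ is injective, and its image $U$ satisfies
\begin{equation}
\label{e:pure}
U_r\cap\Ima\rho_{rt}=\rho_{rt}(U_t)\qquad\text{for all } t\le r .
\end{equation}

It remains to show that $U_t=V_t$ for $t=s_n$, which we do by induction on $n$.
Let $x\in V_t$. If any of $s_1,\dots,s_{n-1}$ are greater than $t$, let $r$ be the smallest of those.
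Since $U_r=V_r$, by \eqref{e:pure} we may subtract an element of $U_t$ from $x$ and assume that $\rho_{rt}(x)=0$.
So in all cases we may assume that $x$ is a combination of elements $b\in B_n$ whose lifespans contain no
$s_m>t$ with $m<n$. Such a $b$ is either new, and so in $U_t$, or lies in
$\Ima\rho_{ts_m}=\rho_{ts_m}(U_{s_m})\subseteq U_t$ for some $s_m<t$ with $m<n$.
\end{proof}

\section{Submodules}
Throughout this section $V$ is admissible. We call a submodule $U$ \emph{regular} if it satisfies
\eqref{e:pure} and each $U_t$ is spanned by a subset of some adapted basis of $V_t$.

\begin{lem}
\label{l:regular}
Let $U$ be a regular submodule of $V$.

(a) If $B$ is an adapted basis of $V_t$ such that $B\cap U_t$ spans $U_t$, then $B\cap U_t$ and
$B\setminus U_t$ give adapted bases of $U_t$ and $(V/U)_t$, with unchanged lifespans.
In particular $U$ and $V/U$ are admissible.

(b) If $V/U$ is a direct sum of interval modules, then $U$ is a direct summand of $V$.
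\end{lem}

\begin{proof}
(a) By \eqref{e:pure}, the images and kernels in $U_t$ are obtained from those in $V_t$ by
intersecting with $U_t$, and the images and kernels in $(V/U)_t$ are obtained by projecting.

(b) Let $k_I$ be one of the summands of $V/U$. It suffices to lift its inclusion to a morphism $k_I\to V$.
As $V/U$ is admissible, $I$ has a coinitial sequence $t_0\ge t_1\ge\cdots$. By (a), the sequences
\[
0\to U^+_{It}\to V^+_{It}\to (V/U)^+_{It}\to0\qquad(t\in I)
\]
are exact, since each term is spanned by the basis elements with lifespan $\preceq I$.
Lift the value of the inclusion at $t_n$ to $y_n\in V^+_{It_n}$. Then
$\rho_{t_nt_{n+1}}(y_{n+1})-y_n\in U^+_{It_n}$, and by Lemma~\ref{l:transport}(b) for $U$ we can make
this difference zero by adding an element of $U^+_{It_{n+1}}$ to $y_{n+1}$.
Doing so for $n=0,1,\dots$ in turn produces the required morphism.
\end{proof}

To construct regular submodules, fix an adapted basis $B_t$ of each $V_t$, and let $X$ be
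the disjoint union of these bases. For $Y\subseteq X$, write $Y_t=Y\cap B_t$ and $S(Y)=\{t:Y_t\ne\emptyset\}$.
We say that $Y$ is \emph{closed} if
\begin{itemize}
\item[(C1)] $S(Y)\cap I(b)$ is coinitial in $I(b)$ for all $b\in Y$, and
\item[(C2)] $\rho_{ts}\spn{Y_s}=\spn{b\in Y_t:s\in I(b)}$ for all $s\le t$ in $S(Y)$.
\end{itemize}
The union of a chain of closed sets is closed.

\begin{lem}
\label{l:closure}
Any $Y\subseteq X$ is contained in a closed set of cardinality at most $|Y|+\aleph_0$.
\end{lem}

\begin{proof}
Enlarge $Y$ as follows. For each $b\in Y$ and each $s$ in a countable coinitial subset of $I(b)$, adjoin
an element of $B_s$; there is one since $V_s\neq0$. For $s\le t$ in $S(Y)$, adjoin the elements of $B_t$
involved in $\rho_{ts}(b)$ for $b\in Y_s$, and for each $b\in Y_t$ with $s\in I(b)$ adjoin
the elements of $B_s$ involved in one chosen preimage of $b$. Iterate this countably many times and take the union.
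The result is closed, because the right-hand side of (C2) equals $\spn{Y_t}\cap\Ima\rho_{ts}$.
\end{proof}

The next lemma is the main step. It controls the submodule generated by $Y$ at all points of $R$,
including those outside $S(Y)$.

\begin{lem}
\label{l:closed}
The submodule $U$ generated by a closed set $Y$ is regular, and $U_t=\spn{Y_t}$ for $t\in S(Y)$.
\end{lem}

\begin{proof}
Put $S=S(Y)$. The module $U_t$ is the sum of the $\rho_{ts}\spn{Y_s}$ for $s\le t$ in $S$, and by (C2) these
increase with $s$. This gives the last assertion.

To prove \eqref{e:pure}, let $0\ne x\in U_r\cap\Ima\rho_{rt}$, say $x=\rho_{rs}(y)$ with $s\in S$ and $y\in\spn{Y_s}$.
If $s\le t$ then $x\in\rho_{rt}(U_t)$, so suppose $t<s$. We may assume that $y$ involves no basis element
in $\Ker\rho_{rs}$. Since $y\in\Ima\rho_{st}+\Ker\rho_{rs}$, the finitely many basis elements involved in $y$ all
have $t$ in their lifespans. By (C1) these lifespans contain a common point $p\in S$ with $p\le t$.
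By (C2) we have $y\in\rho_{sp}\spn{Y_p}$, so $x\in\rho_{rp}(U_p)\subseteq\rho_{rt}(U_t)$.

Now we need an adapted basis of $V_t$ containing a basis of $U_t$. For $t\in S$ we take $B_t$.
For $t\notin S$, choose a well-ordered cofinal subset $T$ of $\{s\in S:s<t\}$, possibly empty, and let $T'=T\cup\{t\}$.
For $s\in T'$ put
\[
C_s=\{b\in B_s: t\in I(b),\text{ and $I(b)$ contains no $p\in T$ with $p<s$}\}.
\]
For $r\ge t$, the map $\rho_{rs}$ induces an isomorphism
\[
V_s\Big/\Bigl(\Ker\rho_{rs}+\sum_{p\in T,\ p<s}\Ima\rho_{sp}\Bigr)
\longrightarrow
\Ima\rho_{rs}\Big/\sum_{p\in T,\ p<s}\Ima\rho_{rp},
\]
and the $b\in C_s$ with $r\in I(b)$ give a basis of the left-hand side.
By transfinite induction on $q\in T'$, the elements
\begin{equation}
\label{e:basis}
\rho_{rs}(b)\qquad(s\in T',\ s\le q,\ b\in C_s,\ r\in I(b))
\end{equation}
therefore form a basis of $\Ima\rho_{rq}$. Taking $r=t$, we see that the $\rho_{ts}(b)$ with $s\in T'$ and $b\in C_s$
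form a basis $B'$ of $V_t$, and that $\Ima\rho_{tq}$ is spanned by a subset of $B'$ for $q\in T'$.
Taking $q=t$ in \eqref{e:basis}, we see that the members of $B'$ not killed by $\rho_{rt}$ have linearly
independent images, so the remaining members span $\Ker\rho_{rt}$.

Next let $q\le t$ be arbitrary, and let $s$ be the least element of $T'$ with $s\ge q$.
Then $\Ima\rho_{tq}$ is spanned by the $\rho_{ts}(b)$ with $b\in B_s$ and $q\in I(b)$.
Each of these is zero, or belongs to $B'$, or lies in $\Ima\rho_{tp}$ for some $p\in T$ with $p<s$.
In the last case $p<q$, so $\Ima\rho_{tp}$ is a submodule of $\Ima\rho_{tq}$ spanned by a subset of $B'$.
Hence $\Ima\rho_{tq}$ is spanned by a subset of $B'$, and $B'$ is adapted.

Finally, if $s\in T$ and $b\in Y_s$, then $\rho_{ts}(b)$ is zero, or belongs to $B'$, or by (C2) lies in
$\rho_{tp}\spn{Y_p}$ for some $p\in T$ with $p<s$. By induction on $s\in T$, each $\rho_{ts}\spn{Y_s}$ is
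spanned by a subset of $B'$. So is their sum, which is $U_t$ by cofinality.
\end{proof}

\begin{lem}
\label{l:admissible}
Every admissible module is a direct sum of interval modules.
\end{lem}

\begin{proof}
We use induction on the least cardinality $\kappa$ of a generating set for $V$.
By Lemma~\ref{l:countgen} we may assume that $\kappa$ is uncountable. Replacing each generator by the basis elements
it involves, we obtain generators $b_\alpha\in X$ for $\alpha<\kappa$. By Lemma~\ref{l:closure} there is an increasing chain
of closed sets $Y^\alpha$, $\alpha<\kappa$, formed by taking unions at limit ordinals, with
\[
Y^0=\emptyset,\qquad b_\alpha\in Y^{\alpha+1},\qquad |Y^\alpha|\le|\alpha|+\aleph_0<\kappa .
\]
The submodules $U^\alpha$ which they generate form a continuous chain with union $V$.

By Lemmas~\ref{l:closed} and \ref{l:regular}(a), the module $U^{\alpha+1}$ is admissible, and for
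$t\in S(Y^{\alpha+1})$ it has the adapted basis $Y^{\alpha+1}_t$, with the same lifespans as in $V$.
Choose any adapted bases for it at the other points. With respect to these bases $Y^\alpha$ is still closed, so
$U^\alpha$ is regular in $U^{\alpha+1}$. Thus $U^{\alpha+1}/U^\alpha$ is admissible. It has fewer than $\kappa$
generators, so it is a direct sum of interval modules. By Lemma~\ref{l:regular}(b) we can write
$U^{\alpha+1}=U^\alpha\oplus W^\alpha$, and then $V=\bigoplus_{\alpha<\kappa}W^\alpha$, with $W^\alpha\cong U^{\alpha+1}/U^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
The standard bases of a direct sum of interval modules are adapted.
Conversely, under the hypothesis on $R$, a module with adapted bases is admissible, and
Lemma~\ref{l:admissible} applies.
\end{proof}

\section{Long cuts}
For a cut $c$ and $t\in c^+$ we use the notation of \cite{CB},
\[
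\Ima^-_{ct}=\sum_{s\in c^-}\Ima\rho_{ts},\qquad
\Ima^+_{ct}=\bigcap_{s\in c^+,\ s\le t}\Ima\rho_{ts}.
\]
We call $c$ a \emph{birth cut} for $V$ if these differ for some $t\in c^+$.

\begin{lem}
\label{l:long}
If every $V_t$ has an adapted basis and $V$ splits at every long birth cut, then $V$ is a
direct sum of interval modules.
\end{lem}

\begin{proof}
Let $C$ be the set of long birth cuts. Order $\hat R=R\sqcup C$ by placing each $c\in C$ between $c^-$ and $c^+$.
Between any two elements of $C$ there is a point of $R$, and the modules $V_c$ extend $V$ to a persistence module
$\hat V$ indexed by $\hat R$. The restriction to $R$ of an interval module is zero or an interval module, so by
Lemma~\ref{l:admissible} it suffices to show that $\hat V$ is admissible.
For $x\in\hat R$ let $B_x$ be an adapted basis if $x\in R$, and a basis as in (S2) if $x\in C$.

If $c\in C$ and $x<c$, then $\Ker\rho_{cx}=\bigcap_{r\in c^+}\Ker\rho_{rx}$ is spanned by a subset of $B_x$.
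Now let $c$ be any cut of $R$, and let $s\in c^+$ and $x\in\hat R$ with $s\le x$. Since
$\Ker\rho_{xs}$ is spanned by a subset of $B_s$, we have
\[
\bigcap_{p\in c^+,\ p\le s}(\Ima\rho_{sp}+\Ker\rho_{xs})=\Ima^+_{cs}+\Ker\rho_{xs},
\]
and hence
\begin{equation}
\label{e:images}
\bigcap_{p\in c^+,\ p\le s}\Ima\rho_{xp}=\rho_{xs}(\Ima^+_{cs}).
\end{equation}
If $c\in C$, the right-hand side is $\Ima\rho_{xc}$ by (S1). Thus this image is also spanned by a subset
of $B_x$, and $B_x$ is adapted for $\hat V$.

Let $J\subseteq\hat R$ be the lifespan of $b\in B_x$. It meets $R$, since a non-zero element of an inverse limit
has a non-zero component. Let $\ell$ be the cut of $R$ for which $J\cap R$ is an initial segment of $\ell^+$.
If $c\in J\cap C$ lies below all of $J\cap R$, then $c=\ell$ by the convexity of $J$.
So if $\ell$ is not long, then $J\cap R$ is left separable and coinitial in $J$, and $J$ is left separable.

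If $\ell$ is long, we claim that $\ell\in J\cap C$. It is then the least element of $J$, and again
$J$ is left separable. The claim is clear if $x=\ell$. Otherwise there is $s\in J\cap R$ with $s\le x$, and by
\eqref{e:images} we have $b=\rho_{xs}(y)$ with $y\in\Ima^+_{\ell s}$. Here $y\notin\Ima^-_{\ell s}$, because $J$ does not meet
$\ell^-$. Thus $\ell\in C$, and $b\in\Ima\rho_{x\ell}$ by (S1), as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
Sufficiency follows from Lemma~\ref{l:long}. For necessity we must show that $V=\bigoplus_jk_{I_j}$ splits at
any long cut $c$. Let $\Lambda$ be the set of $j$ for which $I_j\cap c^+$ is coinitial in $c^+$.
Consider an element $(x_t)$ of $V_c$. For $j\notin\Lambda$ the $j$-th coordinate of every $x_t$ is zero,
and for $j\in\Lambda$ it has a constant value $\lambda_j$ for $t\in I_j\cap c^+$.
Any countably many of the $I_j$ with $j\in\Lambda$ have a common point in $c^+$, since $c$ is long.
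So only finitely many $\lambda_j$ are non-zero, and $V_c=\bigoplus_{j\in\Lambda}k$.
The standard basis satisfies (S2), and both sides of (S1) are spanned by the basis elements of
$V_t$ with $j\in\Lambda$.
\end{proof}

\section{Countable dimension}
In this section $k$ is a field. A single chain of subspaces in a space of countable dimension
always admits a compatible basis; see \cite{B} or \cite{DP}. For our two chains the answer is as follows.

\begin{lem}
\label{l:twochains}
If $V_t$ has an adapted basis, then \textup{(F1)} and \textup{(F2)} hold at $t$.
The converse is true if $V_t$ has countable dimension.
\end{lem}

\begin{proof}
Given an adapted basis, $S_r(v)$ depends only on which of the finitely many basis elements involved in $v$
are killed by $\rho_{rt}$. This gives (F1). Both sides of (F2) are spanned by those basis elements which lie in all of
the given images or in all of the given kernels.

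Now assume (F1) and (F2). By an \emph{expansion} of $v\in V_t$ we mean an expression $v=\sum_Iv_I$, over a finite set of
intervals containing $t$, with $v_I\in V^+_{It}\setminus N_{It}$. We first show that every $v$ has one.
For $v=0$ take the empty sum. Otherwise let $S_1\subset\dots\subset S_n$ be the distinct sets $S_r(v)$
with $\rho_{rt}(v)\neq0$, and let $T_i$ be the set of such $r$ for which $S_r(v)=S_i$.
Since $S_r(v)$ increases with $r$, each $I_i=S_i\cup T_1\cup\dots\cup T_i$ is an interval.
For $1\le i<n$ we have $v\in\Ima\rho_{ts}+\Ker\rho_{rt}$ whenever $s\in S_{i+1}$ and $r>I_i$, so by (F2)
\[
v=x_i+y_i,\qquad x_i\in\bigcap_{s\in S_{i+1}}\Ima\rho_{ts},\qquad y_i\in\bigcap_{r>I_i}\Ker\rho_{rt}.
\]
Put $x_0=y_n=v$ and $y_0=x_n=0$. The elements $v_i=x_{i-1}-x_i=y_i-y_{i-1}$ lie in $V^+_{I_it}$ and have sum $v$.
The intervals $I_i$ are pairwise incomparable, so $v_j\in N_{I_it}$ for $j\ne i$ by \eqref{e:order}.
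On the other hand $v\notin N_{I_it}$, since $\rho_{rt}(v)\neq0$ and $S_r(v)\subseteq S_i$ for all $r\ge t$ in $I_i$.
Thus $v_i\notin N_{I_it}$, and we have an expansion.

Extend $\preceq$ to a total order on the intervals containing $t$; the words `smaller' and `largest' will refer to this order.
By \eqref{e:order}, $V^+_{Jt}\subseteq N_{It}$ whenever $J$ is smaller than $I$. Let $L_I$ be the sum of
these $V^+_{Jt}$. We make two observations. First, an expansion of $w\in L_I$ uses only intervals smaller than $I$.
Otherwise, if $I'$ is the largest interval used, then $w$ and all terms other than $w_{I'}$ lie in $N_{I't}$, which is impossible.
Second, $V^-_{It}\subseteq L_I$. Indeed, write $z\in V^-_{It}$ as $z'+z''$ with $z'\in\sum_{s<I}\Ima\rho_{ts}$ and
$z''\in\Ker\rho_{rt}$ for some $r\in I$. Then $z'$ and $z''$ are both in $V^+_{It}$, and each is zero or has lifespan different from $I$.

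We now show that any finite strongly independent set $F$ is contained in another one whose span contains a given vector $v$.
Let $F_I$ be the set of members of $F$ with lifespan $I$. Call an interval $I$ used in an expansion \emph{bad} if its
term lies in $\spn{F_I}+N_{It}$. This forces $F_I\ne\emptyset$, so bad intervals belong to a fixed finite set.
Suppose that $I$ is the largest bad interval in an expansion of $v$, and write $v_I=f+z$ with $f\in\spn{F_I}$ and $z\in V^-_{It}$.
The sum of $z$ and the terms for smaller intervals lies in $L_I$. Expanding it, we obtain an expansion of $v-f$ all of whose
bad intervals are smaller than $I$. After finitely many steps we reach an element of $v+\spn{F}$ having an
expansion without bad intervals. Adjoining its terms to $F$ gives the set we want.

Applying this in turn to the members of a countable spanning set, we obtain a strongly independent set which spans $V_t$.
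It is an adapted basis by Lemma~\ref{l:indep}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:countable}]
Combine Lemma~\ref{l:twochains} with Theorem~\ref{t:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:qtame}]
Suppose that $V_t$ has an adapted basis. Each basis element outside $K_t$ survives to $t+1/n$ for some $n$, and
only finitely many do so for a given $n$. Thus $V_t/K_t$ has countable dimension. The displayed equality holds because
$A_t$ and the kernels are spanned by subsets of the basis.

For the converse, choose a complement $Z_t$ to $A_t\cap K_t$ in $K_t$, and a complement $V'_t\supseteq A_t$ to $Z_t$ in $V_t$.
Then $V=V'\oplus Z$ as persistence modules, $Z$ is a direct sum of modules $k_{\{t\}}$, and $V'$ inherits the hypotheses.
Replacing $V$ by $V'$, we may assume that $K_t\subseteq A_t$ for all $t$. By q-tameness $A_t$ has countable dimension, and hence so has
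$V_t$. It remains to check the conditions of Theorem~\ref{t:countable}.

For (F2), q-tameness gives $s\in S$ with $\Ima\rho_{ts}$ smallest. If $s=t$, both sides are $V_t$. Otherwise, for $v$ in the
left-hand side, the sets $\Ima\rho_{ts}\cap(v+\Ker\rho_{rt})$ with $r\in T$ form a chain of non-empty finite-dimensional affine spaces.
They have a common point, so $v$ is in the right-hand side.

For (F1), suppose first that $v\in\Ima\rho_{ts}$ with $s<t$. Then $S_r(v)$ depends only on $\Ima\rho_{ts}\cap\Ker\rho_{rt}$,
and these form a chain in a finite-dimensional space. If instead $v\notin A_t=A_t+K_t$, then by hypothesis
$v\notin A_t+\Ker\rho_{qt}$ for some $q>t$. Now $S_r(v)=\{t\}$ for $t\le r\le q$, while there are only finitely many distinct
$\Ker\rho_{rt}$ with $r\ge q$, as $\rho_{qt}$ has finite rank.
\end{proof}

\section{Chain conditions}
Let $k$ again be any non-zero ring. We call a submodule $E\subseteq V_t$ \emph{well-filtered} if the chains
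$E\cap\Ima\rho_{ts}$ and $E\cap\Ker\rho_{rt}$ both satisfy the descending chain condition, and for all $s\le t\le r$
\begin{equation}
\label{e:dist}
E\cap(\Ima\rho_{ts}+\Ker\rho_{rt})=(E\cap\Ima\rho_{ts})+(E\cap\Ker\rho_{rt}).
\end{equation}
The next lemma is a form of the covering argument in \cite{CB} and \cite{CCS}.

\begin{lem}
\label{l:cover}
Let $E\subseteq V_t$ be well-filtered, and let $F$ be a subset of $E$ such that
$E\cap V^+_{It}\subseteq\spn{F\cap V^+_{It}}+N_{It}$ for all intervals $I$ containing $t$. Then $F$ spans $E$.
\end{lem}

\begin{proof}
Suppose that $P=\spn{F}$ is not $E$. Let $E'$ be the smallest of the modules $E\cap\Ima\rho_{ts}$ not contained in $P$,
and consider the interval
\[
I=\{s\le t:E\cap\Ima\rho_{ts}\not\subseteq P\}\cup\{r\ge t:E'\cap\Ker\rho_{rt}\subseteq P\}.
\]
By the chain conditions, $E\cap V^+_{It}$ is $E'$ or $E'\cap\Ker\rho_{rt}$ for some $r>I$, so it is not contained in $P$.
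The hypothesis then gives $z\in E\cap V^+_{It}\cap N_{It}$ with $z\notin P$.
By \eqref{e:dist} we have $z=z'+z''$, where $z'$ is zero or in $E\cap\Ima\rho_{ts}$ for some $s<I$, and
$z''\in\Ker\rho_{rt}$ for some $r\in I$. Then $z'\in P\cap E'$, so $z''\in E'\cap\Ker\rho_{rt}\subseteq P$.
This contradicts $z\notin P$.
\end{proof}

\begin{lem}
\label{l:union}
If $k$ is a field and $V_t$ is the union of a chain of well-filtered subspaces, then $V_t$ has an adapted basis.
\end{lem}

\begin{proof}
Passing to a cofinal subchain, we may assume that the chain $(E_\alpha)$ is well-ordered.
Recursively choose a maximal strongly independent subset $F_\alpha$ of $E_\alpha$ containing all the earlier ones.
By maximality $F_\alpha$ satisfies the hypothesis of Lemma~\ref{l:cover}, so it spans $E_\alpha$.
The union of the $F_\alpha$ is an adapted basis by Lemma~\ref{l:indep}(b).
\end{proof}

\begin{lem}
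\label{l:kernels}
If every $V_t$ has an adapted basis, and $V$ has the descending chain condition on sufficient bounded kernels,
then $V$ is a direct sum of interval modules.
\end{lem}

\begin{proof}
By Lemma~\ref{l:long} it is enough to show that $V$ splits at any long birth cut $c$. Write $E_t=\Ima^+_{ct}$.
Lemma~\ref{l:transport}(b), for the interval $c^+$, gives $\rho_{ts}(E_s)=E_t$ for $s\le t$ in $c^+$.
Choose $t_0$ with $E_{t_0}\ne\Ima^-_{ct_0}$. Then $E_t\ne\Ima^-_{ct}$ for all $t\le t_0$ in $c^+$.

We claim that for some $p\in c^+$ the maps $E_s\to E_p$, for $s\le p$ in $c^+$, are all injective.
If not, there are $t_0>t_1>\cdots$ in $c^+$ such that no map $E_{t_{n+1}}\to E_{t_n}$ is injective.
Let $t\in c^+$ be a lower bound for the $t_n$. The modules $E_t\cap\Ker\rho_{t_nt}$ then decrease strictly.
Take $v\in E_t\setminus\Ima^-_{ct}$, and let $\Ima\rho_{ts}$ be an image containing $v$ as provided by the chain condition.
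Then $s\in c^+$, so $E_t\subseteq\Ima\rho_{ts}$, and the modules $\Ima\rho_{ts}\cap\Ker\rho_{t_nt}$ also decrease strictly,
a contradiction.

Since $V_c$ is the inverse limit of the $E_t$, it follows that (S1) holds and that $\rho_{pc}$ maps $V_c$ isomorphically onto $E_p$.
This isomorphism takes $\Ima\rho_{cs}$ to $\Ima\rho_{ps}$, and $\Ker\rho_{rc}$ to $E_p\cap\Ker\rho_{rp}$ for $r\ge p$;
for $r<p$ the kernel is zero. So the members of an adapted basis of $V_p$ which lie in $E_p$ give (S2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dcc}]
Any image in $V_t$ satisfies \eqref{e:dist}, by the modular law. The hypotheses therefore imply that $V_t$ is the union of
its well-filtered images. Apply Lemmas~\ref{l:union} and \ref{l:kernels}.
\end{proof}

The following is an analogue of Kulikov's criterion for an abelian $p$-group to be a direct sum of cyclic groups \cite[\S 17]{F}.

\begin{cor}
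\label{c:kulikov}
Let $k$ be a field and suppose that every interval in $R$ is left separable.
If each $V_t$ is the union of a chain of well-filtered subspaces, then $V$ is a direct sum of interval modules.
The converse holds if $R$ has only countably many intervals, for example if $R=\Z$.
\end{cor}

\begin{proof}
The first part follows from Lemma~\ref{l:union} and Theorem~\ref{t:local}. For the converse, enumerate the intervals.
The members of an adapted basis whose lifespans are among the first $n$ span a well-filtered subspace, and these subspaces exhaust $V_t$.
\end{proof}

\begin{cor}
\label{c:ring}
Let $k$ be a commutative ring over which finitely generated projective modules are free, and let $R$ be arbitrary.
Suppose that every $V_t$ is free of finite rank. Then $V$ is a direct sum of interval modules if and only if
every $\Coker\rho_{ts}$ is free.
\end{cor}

\begin{proof}
Necessity is clear. If the cokernels are free, then the images, and hence the kernels, are direct summands of the modules containing them.
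Comparing ranks, we see that there are only finitely many in each $V_t$. For $s\le t\le r$, the module
$V_t/(\Ima\rho_{ts}+\Ker\rho_{rt})$ is isomorphic to the kernel of the surjection $\Coker\rho_{rs}\to\Coker\rho_{rt}$, so it is projective.
Thus $V_t/(A+K)$ is finitely generated and projective whenever $A$ is zero or an image and $K$ is $V_t$ or a kernel.
For $t\in I$, the definitions express $V^+_{It}=A^+\cap K^+$ and $N_{It}=A^-+K^-$ in terms of such modules $A^-\subseteq A^+$ and
$K^-\subseteq K^+$. The exact sequence
\[
0\to\frac{V^+_{It}}{V^-_{It}}\to\frac{V_t}{A^-+K^-}\to\frac{V_t}{A^++K^-}\oplus\frac{V_t}{A^-+K^+}\to\frac{V_t}{A^++K^+}\to0
\]
shows that $V^+_{It}/V^-_{It}$ is finitely generated and projective, hence free. Lifting a basis for each $I$ gives a strongly
independent subset of $V_t$, which spans by Lemma~\ref{l:cover} with $E=V_t$. Now apply Lemmas~\ref{l:indep}(b) and \ref{l:kernels}.
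\end{proof}

\section{Examples}
Let $k$ be a field. We end by showing that the conditions in our criteria are needed.
The first example adapts the ladder system construction familiar from the theory of almost free modules \cite{EM}.
It uses Fodor's lemma \cite{J}, in this form: if $\gamma(\delta)<\delta$ for every non-zero countable limit ordinal $\delta$, then
$\gamma$ is constant on an uncountable set.

\begin{exa}
\label{e:ladder}
Suppose that $R$ has a long cut. Then it contains a strictly decreasing sequence $(t_\alpha)_{\alpha<\omega_1}$.
Let $c$ be the long cut with $c^+=\{t:t\ge t_\alpha\text{ for some }\alpha\}$, and for $t\in c^+$ let $\alpha(t)$ be the least such $\alpha$.
For each non-zero limit ordinal $\delta<\omega_1$ choose a cofinal subset of $\delta$ of order type $\omega$, and let
$x_\delta:\omega_1\to k$ be its characteristic function. Let $E$ be the space spanned by the $x_\delta$ and the functions of finite support.
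For $t\in c^+$ let $V_t$ consist of the restrictions of the functions in $E$ to $\alpha(t)=\{\beta:\beta<\alpha(t)\}$, with restriction
as the structure maps, and put $V_t=0$ for $t\in c^-$.

If $\delta>\alpha$ then $x_\delta$ has finite support on $\alpha$, so each $V_t$ has countable dimension.
Every image in $V_t$ is $0$ or $V_t$, so (F1) and (F2) hold, and $V_t$ has an adapted basis by Lemma~\ref{l:twochains}.
Also $V_c$ is a space of functions on $\omega_1$ containing $E$, so (S1) holds at $c$.
We show that (S2) fails, so that $V$ is not a direct sum of interval modules.

Suppose that $B$ is a basis as in (S2), and let $B_\alpha$ be the set of its members which do not vanish on $\alpha$.
These have linearly independent images in $V_{t_\alpha}$, so $B_\alpha$ is countable.
Express $x_\delta$ in terms of $B$, and let $y_\delta$ be the sum of the terms from $B_\delta$. Then $y_\delta$ agrees with $x_\delta$ on $\delta$,
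and $y_\delta\in\spn{B_{\gamma(\delta)}}$ for some $\gamma(\delta)<\delta$.
By Fodor's lemma, uncountably many $y_\delta$ lie in one space of countable dimension. But the $y_\delta$ are linearly independent,
because on $\delta$ the function $y_\delta$ has infinite support, while $y_{\delta'}$ has finite support there for all $\delta'>\delta$.
This is a contradiction.
\end{exa}

\begin{exa}
Let $R$ be $\omega_1$ with the reverse order, so that the only long cut $c$ has $c^+=R$.
Take an Aronszajn tree in which every node has successors at all higher levels \cite{J}; it has height $\omega_1$, countable levels and no
uncountable branch. Let $V_\alpha$ have the $\alpha$-th level as basis, with maps sending nodes to their predecessors.
The maps are surjective, so as before there are adapted bases. For an element $(x_\alpha)$ of $V_c$, the size of the support of $x_\alpha$
is a non-decreasing function on $\omega_1$, so is eventually constant. If the constant were positive, the supports would yield an uncountable branch.
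Thus $V_c=0$, and (S2) holds while (S1) fails. Surjective inverse systems with zero limit go back to Higman and Stone \cite{HS}.
\end{exa}

\begin{exa}
Let $R=\R$. Given intervals $I_1,I_2,\dots$ containing $0$, let $V$ be the submodule of $\prod_nk_{I_n}$ generated by
$\bigoplus_nk_{I_n}$ and the element $z=(1,1,\dots)$ at the point $0$. Each $V_t$ has countable dimension.

If $I_n=[-1,1/n]$, then (F1) holds, as each $V_t$ contains at most three images. But at $t=0$ the element $z$ violates (F2), with
$S=\{-1\}$ and $T=(0,\infty)$.

If $I_n=[-1/n,1/n]$, then $V$ is q-tame, so satisfies (F2) by the proof of Theorem~\ref{t:qtame}. But $S_{1/n}(z)=[-1/n,0]$, so (F1) fails.
Thus the displayed equality in Theorem~\ref{t:qtame} cannot be omitted either.

Finally, the familiar q-tame module $\prod_nk_{[0,1/n]}$ satisfies (F1), (F2) and that equality, but $V_0/K_0$ has uncountable dimension.
So the countability conditions in Theorems~\ref{t:countable} and \ref{t:qtame} are needed as well.
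\end{exa}

\end{document}
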